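\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\title{\bf Cyclic Homology of Algebra Extensions\\ and Arbitrary Smash Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Ho}{\mathrm H}
\newcommand{\rb}{\mathrm b}
\newcommand{\rB}{\mathrm B}
\newcommand{\rT}{\mathrm T}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sE}{\mathsf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
To every homomorphism $A\to E$ of algebras over a commutative ring we attach a cyclic chain complex which computes the cyclic homology of $E$. It gives a spectral sequence starting from the cyclic homology of the Hochschild homology of $A$ with coefficients in the derived tensor powers of $E$ over $A$. No factorization, flatness or injectivity is assumed. For a smash product $A\#_RB$ with any twisting map $R$, we give a small mixed complex, a two-term equivalence with the standard complex, and a cylindrical module, all in closed form. We compute the cyclic homology of a class of twisted products of tensor algebras. We also show that strong convergence can fail in the negative and periodic theories, even for bijective $R$.
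\end{abstract}

{\small\noindent\textbf{Keywords}: Cyclic homology, algebra extension, smash product, cyclic shuffle.}

\section*{Introduction}

Spectral sequences for the cyclic homology of a crossed product go back to Feigin and Tsygan \cite{FT}. Getzler and Jones \cite{GJ} obtained them for group actions from cylindrical modules, and Akbarpour and Khalkhali \cite{AK} did so for Hopf algebra actions. Zhang and Hu \cite{ZH} extended the method to smash products $A\#_RB$ with $R$ bijective, over a field of characteristic zero.

Later work weakened these hypotheses. Carboni, Guccione, Guccione and Valqui \cite{CGGV} used the perturbation lemma to obtain a small mixed complex and spectral sequences for Brzezi\'nski's crossed products over a field. These are the extensions with $E\cong A\ot V$ as a left $A$-module, and they include smash products with non-bijective $R$. Weak crossed products are treated in \cite{GGV}. In all these results $E$ is built from $A$ by a product construction. In other directions, Jara and \c{S}tefan \cite{JS} described the relative cyclic homology of Hopf--Galois extensions, and Kaygun \cite{Ky} studied Jacobi--Zariski sequences under a flatness condition.

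In this paper we remove every hypothesis on the extension. For any homomorphism $A\to E$ we construct cyclic modules $\cH_q(E/A)$ and a spectral sequence
\[
\sE^2_{p,q}=\HC_p\big(\cH_q(E/A);W\big)\Longrightarrow \HC_{p+q}(E;W),
\]
where $W$ selects Hochschild, cyclic, negative or periodic homology (Theorem \ref{main}). Over a field,
\[
\cH_q(E/A)_p=\Ho_q\big(A,\;E\ot^{\mathbb L}_A\cdots\ot^{\mathbb L}_AE\big)\qquad(p+1\text{ factors}).
\]
The convergence is strong for the first two theories and conditional for the last two. This is the best possible: we exhibit a nonzero periodic class that the spectral sequence does not detect. In particular, Theorem 4.7 of \cite{ZH} cannot be read as asserting strong convergence for all $W$.

For a general homomorphism our complex is not smaller than the standard one; what it provides is the filtration and the second term. For smash products we obtain more. The existence of a small complex for non-bijective $R$ is due to \cite{CGGV}. We add closed formulas over any ring, an equivalence $\nabla+u\nabla'$ with only two terms (Theorem \ref{ez}), and a cylindrical module (Corollary \ref{cyl}).

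Several ideas come from earlier work. Cyclic objects are produced from comonads by B\"ohm and \c{S}tefan \cite{BS}. The cyclic symmetry of Hochschild homology with coefficients in a tensor product is the theme of Kaledin \cite{Ka} and of the trace theories in \cite{KMN}; our cyclic complex is a strict model of that symmetry. Non-invertible cyclic operators go back to Dwyer and Kan \cite{DK}. The Hochschild homology of strong smash products is studied in \cite{GG,KS}. The formula for $\nabla'$ is a twisted form of the classical cyclic shuffle \cite[\S4.3]{L}. For the Eilenberg--Zilber theorem with invertible cyclic operators, see \cite{GJ,KR,P}.

Section \ref{s1} sets up a calculus of periodic words for a twisting map. Section \ref{s2} constructs the complexes, and Section \ref{s3} compares them with the standard complex. Section \ref{s4} contains the spectral sequences, and Section \ref{s5} the examples.

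Throughout, $k$ is a commutative ring, $\ot=\ot_k$, and algebras and their homomorphisms are unital. We write $\bar A=A/k1$.

\section{Smash product algebras and periodic words}\label{s1}

\begin{defi}
A \emph{twisting map} is a linear map $R:B\ot A\to A\ot B$ such that
\begin{gather*}
R(m\ot id)=(id\ot m)R_{12}R_{23},\qquad R(id\ot m)=(m\ot id)R_{23}R_{12},\\
R(1\ot a)=a\ot1,\qquad R(b\ot 1)=1\ot b,
\end{gather*}
where $m$ denotes multiplication. The \emph{smash product} $A\#_RB$ is $A\ot B$ with the product $(a\ot b)(a'\ot b')=aR(b\ot a')b'$. We do not assume that $R$ is injective or surjective.
\end{defi}

Let $\Lambda(p,n)$ be the set of nondecreasing maps $f:\Z\to\Z$ with $f(i+p+1)=f(i)+n+1$. The residues modulo $n+1$ are called \emph{slots}. These maps form a category, and a \emph{paracyclic module} is a covariant functor from it to $k$-modules. The simplicial operators are the maps fixing $0$: the face $d_i$ identifies $i$ with $i+1$, and the degeneracy $s_i$ omits $i+1$. We put $t(j)=j+1$. The translation $\tau=t^{p+1}$ by one period commutes with all maps, and the module is \emph{cyclic} if $\tau$ acts trivially.

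For example, $f$ acts on $C_p(A)=A^{\ot(p+1)}$ by placing in slot $r$ the ordered product of the entries $a_i$, $i\in f^{-1}(r)$. Indices of entries are read modulo $p+1$, and an empty product is $1$.

\begin{defi}
A \emph{word} of type $(p,q)$ is an interleaving of two sequences of symbols $(\sbb_i)_{i\in\Z}$ and $(\sa_j)_{j\in\Z}$ into one doubly infinite sequence, whose order is invariant under the shift $\sbb_i\mapsto\sbb_{i+p+1}$, $\sa_j\mapsto\sa_{j+q+1}$. We write $\gamma\le\gamma'$ if, whenever $\sa_j$ precedes $\sbb_i$ in $\gamma$, it does so in $\gamma'$.
\end{defi}

Fix a twisting map $R$ and put $V_{p,q}=C_p(B)\ot C_q(A)$. Suppose that $\sbb_i$ is immediately followed by $\sa_j$ in a word. Transposing this pair and all its shifts is called a \emph{move}. To the move we attach the operator on $V_{p,q}$ which applies $R$ to the entries $b_i$ and $a_j$.

\begin{lemma}
If $\gamma\le\gamma'$, then a finite sequence of moves leads from $\gamma$ to $\gamma'$. The resulting operator $R_{\gamma',\gamma}$ does not depend on the sequence.
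\end{lemma}

\begin{proof}
Up to shift, only finitely many pairs $(\sbb_i,\sa_j)$ are in opposite order in the two words. We use induction on their number. Choose such a pair at minimal distance in $\gamma$. A symbol between its members would give a closer such pair, so they are adjacent. Hence some move leads to a word $\le\gamma'$.

Two different moves of this kind involve disjoint orbits of symbols, since a symbol has only one successor and one predecessor. So each remains available after the other, and their operators commute. Independence follows by induction.
\end{proof}

For $f\in\Lambda(p,p')$, $g\in\Lambda(q,q')$ and a word $\gamma'$ of type $(p',q')$, let $(f,g)^*\gamma'$ be the word obtained by replacing each symbol by its fibre. Call $(f,g)$ a \emph{morphism} $\gamma\to\gamma'$ if $\gamma\le(f,g)^*\gamma'$, and then put
\[
(f,g)_*=(f\ot g)\circ R_{(f,g)^*\gamma',\,\gamma}:V_{p,q}\longrightarrow V_{p',q'}.
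\]
This operator depends on the two words, which will be clear from the context.

\begin{prop}\label{coh}
The assignment $(f,g)\mapsto(f,g)_*$ respects composition. Thus a composite of such operators between two given words depends only on its underlying pair of maps. The pair $(\tau,\tau):\gamma\to\gamma$ acts as the identity.
\end{prop}

\begin{proof}
It is enough to prove, for $\gamma'\le\gamma''$, that
\[
R_{\gamma'',\gamma'}\circ(f\ot g)=(f\ot g)\circ R_{(f,g)^*\gamma'',\,(f,g)^*\gamma'},
\]
and we may assume that $\gamma''$ arises from $\gamma'$ by one move. The identity then says that multiplying $r$ entries of $B$ and $s$ entries of $A$ and applying $R$ is the same as crossing the two blocks and multiplying afterwards. For $r,s\ge1$ this follows by induction from the first two axioms of $R$. For $r=0$ or $s=0$ it follows from the last two. The final assertion is immediate.
\end{proof}

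We use two particular words, given by one period:
\[
\omega=\sa_0\sbb_0\sbb_1\cdots\sbb_p\,\sa_1\cdots\sa_q,\qquad
\sigma=\sa_0\sbb_0\,\sa_1\sbb_1\cdots\sa_n\sbb_n .
\]

\begin{lemma}\label{mor}
A pair $(f,g)$ is a morphism $\omega\to\omega$ if $g(0)\le0\le f(0)$, and a morphism $\omega\to\sigma$ if $g(0)\le f(0)$. The pair $(\tau,1)$ is a morphism $\sigma\to\omega$. Every $(f,f)$ is a morphism $\sigma\to\sigma$, and it acts on $V_{n,n}=C_n(A\#_RB)$ as the usual operator $f$.
\end{lemma}

\begin{proof}
The symbol $\sa_j$ precedes $\sbb_i$ in $\omega$ if and only if $j\le r(q+1)$ and $i\ge r(p+1)$ for some $r\in\Z$. It does so in $\sigma$ if and only if $j\le i$. Monotonicity and periodicity now show that the stated pairs are morphisms. The operator $(f,f)_*$ moves the $a$'s to the left within each fibre and then multiplies, which is the product of $A\#_RB$.
\end{proof}

\section{Cyclic complexes and cylindrical modules}\label{s2}

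\noindent\textbf{2.1}\quad
A \emph{mixed complex} is a nonnegatively graded module $M$ with anticommuting differentials $\rb$ and $\rB$ of degrees $-1$ and $1$. Let $u$ have degree $-2$. For a graded $k[u]$-module $W$, let $\HC_*(M;W)$ be the homology of
\[
M\boxtimes W=(M[[u]],\rb+u\rB)\ot_{k[u]}W.
\]
The four \emph{standard} modules are $k$, $k[u^{\pm1}]/uk[u]$, $k[u]$ and $k[u^{\pm1}]$. They give Hochschild, cyclic, negative and periodic homology. For them $(M\boxtimes W)_n=\prod_lM_{n+2l}u^l$, the product being over $l=0$, $l\le0$, $l\ge0$ and $l\in\Z$ respectively.

\begin{lemma}\label{pert}
{\rm(i)} A map of first-quadrant double complexes which is a homotopy equivalence on every row, or on every column, is a homotopy equivalence of total complexes.

{\rm(ii)} Let $F_0+uF_1:M[[u]]\to M'[[u]]$ be a chain map, with $F_0$ a homotopy equivalence for $\rb$. Then $F_0+uF_1$ is a $k[u]$-linear homotopy equivalence. In particular, it induces isomorphisms on $\HC_*(-;W)$ for every $W$.
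\end{lemma}

\begin{proof}
Let $D$ be the differential of the cone. Let $h$ contract its rows, its columns, or its reduction modulo $u$. Then $Dh+hD=1+\nu$, where $\nu$ is locally nilpotent in (i) and divisible by $u$ in (ii). So $1+\nu$ is invertible. It commutes with $D$, and $h(1+\nu)^{-1}$ is a contraction.
\end{proof}

We use normalized complexes, that is, quotients by degenerate elements; $\bar C(E)$ denotes that of $C(E)$. On the normalized complex of a paracyclic module put
\[
\rb=\sum_i(-1)^id_i,\qquad \rB=\sum_f\sgn(f)\,f .
\]
In degree $p$, the second sum is over the $p+1$ maps $f\in\Lambda(p,p+1)$ with $1\le f(0)\le p+1$ which send $0,\dots,p$ bijectively to the slots $1,\dots,p+1$. The sign is that of this bijection. By \cite{GJ},
\begin{equation}\label{para}
\rb^2=\rB^2=0,\qquad \rb\rB+\rB\rb=1-\tau .
\end{equation}
Applied to the representable modules, these become identities between formal sums of maps, modulo maps which miss a nonzero slot.

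\medskip\noindent\textbf{2.2}\quad
Let $A\to E$ be any homomorphism. Put
\[
Y_{p,q}=\bigoplus_{q_0+\dots+q_p=q}E\ot A^{\ot q_0}\ot E\ot A^{\ot q_1}\ot\cdots\ot E\ot A^{\ot q_p}.
\]
We write an elementary tensor as a string $y=(e_0,\alpha_0,\dots,e_p,\alpha_p)$, with $\alpha_i\in A^{\ot q_i}$. Let $P\to A$ be the bar resolution, $P_q=A^{\ot(q+2)}$. Then
\[
Y_p=Y_{p,\bullet}=(E\ot_AP)^{\ot_A(p+1)}\ot_{A^e}A
\]
is a chain complex. Its differential $\partial$ is the sum of the products of two cyclically adjacent entries, at least one of which is an $A$-entry. The sign is $(-1)^j$, where $j$ counts the $A$-entries up to and including the left member of the pair. Define
\begin{align*}
d_iy&=\begin{cases}(\dots,\alpha_{i-1},e_ie_{i+1},\alpha_{i+1},\dots)&\text{if }\alpha_i\text{ is empty},\\0&\text{otherwise},\end{cases}\qquad(i<p)\\
s_iy&=\sum_{\alpha_i=\alpha'\alpha''}(\dots,e_i,\alpha',1,\alpha'',e_{i+1},\dots),\\
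ty&=(-1)^{q_p(q-q_p)}(e_p,\alpha_p,e_0,\alpha_0,\dots,e_{p-1},\alpha_{p-1}),
\end{align*}
and $d_p=d_0t$. In $s_i$ the inserted $1$ is an $E$-entry, and $\alpha'$ or $\alpha''$ may be empty.

\begin{prop}
These operators make $Y_\bullet$ a cyclic object in chain complexes.
\end{prop}

\begin{proof}
The operator $d_i$ is induced by the augmentation $P\to A$ and the product of $E$. The operator $s_i$ is induced by deconcatenation $P\to P\ot_AP$ and the unit $A\to E$. The operator $t$ is rotation with the Koszul sign. All of them are therefore chain maps, and $t^{p+1}=1$.

Operators acting at different places commute, up to the renumbering in the simplicial identities. At the same or neighbouring places, $d_id_{i+1}=d_id_i$ is associativity, $s_is_i=s_{i+1}s_i$ is coassociativity, and $d_is_i=d_{i+1}s_i=1$ follows from the unit and counit laws. The relations with $t$ hold because the definitions are the same at every place of the circle.
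\end{proof}

\begin{defi}
$\cH_q(E/A)$ is the cyclic module $[p]\mapsto\Ho_q(Y_p)$. We denote by $\mathbb Y$ the total complex of $Y$, normalized in $p$. It is a mixed complex with the operators $\rb+(-1)^p\partial$ and $\rB$.
\end{defi}

Over a field $P$ is a projective bimodule resolution, so $\cH_q(E/A)$ has the derived description given in the Introduction. Write $C(A,N)$ for the Hochschild complex of a bimodule $N$. Applying $P\to A$ to the first $p$ copies of $P$ gives a chain map
\[
\pi:Y_p\longrightarrow C(A,E^{\ot_A(p+1)}).
\]

\begin{lemma}\label{collapse}
The map $\pi$ is bijective on $\Ho_0$. It is a homotopy equivalence if the left $A$-module $E$ is a direct summand of some $A\ot V$. It is a quasi-isomorphism if $k$ is a field and $E$ is flat over $A$ on one side.
\end{lemma}

\begin{proof}
The first assertion is right exactness. In the second case each $N=E^{\ot_Aj}$ is again a summand of some $A\ot V'$. Hence $P\ot_AN\to N$ is a homotopy equivalence of left modules. Remove the $p$ copies of $P$ one at a time, from right to left. This shows that $E\ot_AP\ot_A\cdots\ot_AE\to E^{\ot_A(p+1)}$ is a $k$-linear homotopy equivalence. Now apply $C(A,-)$ and Lemma \ref{pert}(i).

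If $E$ is left flat, the cone of $P\ot_AN\to N$ is a bounded below acyclic complex of flat modules. It stays acyclic after tensoring, and the same argument applies. If $E$ is right flat, work from left to right.
\end{proof}

In particular, $\cH_0(E/A)$ is always the usual cyclic module of $E$ relative to $A$.

\medskip\noindent\textbf{2.3}\quad
Now let $E=A\#_RB$. Let $X_{p,q}$ be $V_{p,q}$ with the word $\omega$, so that
\[
X_{p,q}=E\ot B^{\ot p}\ot A^{\ot q}\ni(a_0b_0\,|\,b_1,\dots,b_p\,|\,a_1,\dots,a_q).
\]
By Lemma \ref{mor}, the pairs $(f,1)$ with $f(0)\ge0$ and $(1,g)$ with $g(0)\le0$ act on $X$. The two actions commute by Proposition \ref{coh}. We use bars for the operators of the second action. Explicitly:
\begin{itemize}
\item $d_i$ multiplies $b_ib_{i+1}$ for $i<p$. The operator $t$ moves $b_p$ to the right across $a_1,\dots,a_q,a_0$ and makes it the new $b_0$. Finally $d_p=d_0t$.
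\item $\bar d_0$ moves $a_1$ to the left across $b_p,\dots,b_0$ and multiplies it into $a_0$. For $j\ge1$, $\bar d_j$ multiplies $a_ja_{j+1}$, where $a_{q+1}=a_0$.
\end{itemize}
The degeneracies insert units. The columns and rows are thus Hochschild complexes:
\[
X_{p,\bullet}=C(A,E^{\ot_A(p+1)}),\qquad X_{\bullet,q}=C(B,E^{\ot_B(q+1)}).
\]
The operator
\[
\rT=(\tau,1)_*=(1,\tau^{-1})_*
\]
commutes with both actions. It crosses all the $b$'s over all the $a$'s, and it need not be invertible.

Every term of $\rB$ has $f(0)>0$, and every term of $\tau^{-1}\rB$ has $g(0)<0$. So we may define $\rB$ on the normalized complex by the first action, and $\bar\rB=\tau^{-1}\rB$ by the second.

\begin{prop}\label{mixed}
The modules $\mathbb X_{p,q}=E\ot\bar B^{\ot p}\ot\bar A^{\ot q}$ form a mixed complex $\mathbb X$ with
\[
\mathbf b=\rb+(-1)^p\bar\rb,\qquad\mathbf B=\rB+(-1)^p\bar\rB .
\]
The operator $\rT$ is the identity on the homology of every row and every column of $X$.
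\end{prop}

\begin{proof}
A map which misses a nonzero slot produces an entry $1$ there, hence a degenerate element. The formal identities \eqref{para} therefore give, after normalizing in the relevant direction,
\[
\rB^2=\bar\rB^2=0,\qquad \rb\rB+\rB\rb=1-\rT,\qquad \bar\rb\bar\rB+\bar\rB\bar\rb=\rT-1 .
\]
Both assertions follow, since barred and unbarred operators commute.
\end{proof}

Let $\widehat X$ be the colimit of $X\xrightarrow{\rT}X\xrightarrow{\rT}\cdots$. An arbitrary pair $(f,g)$ acts on $\widehat X$ as $\rT^{-2r}(\tau^rf,\tau^{-r}g)_*$, for any large $r$. This makes $\widehat X$ bi-paracyclic with $(\tau,\tau)$ acting trivially. In other words, $\widehat X$ is a \emph{cylindrical module} in the sense of \cite{GJ}.

If $R$ is bijective, then $\widehat X=X$. Replacing $\omega$ by the word $\sbb_0\cdots\sbb_p\sa_0\cdots\sa_q$ then identifies it with the module $A\natural B$ of \cite{ZH}.

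\section{Comparison theorems of Eilenberg--Zilber type}\label{s3}

The row $Y_{\bullet,0}$ is the cyclic module $C(E)$. Let $\iota:\bar C(E)\to\mathbb Y$ be its inclusion. In the other direction, let $\phi(y)\in C_{p+q}(E)$ be the string $y$ with all entries read in $E$, multiplied by
\[
\epsilon(y)=(-1)^{\sum_i q_i(p-i)}.
\]
This is the sign of the shuffle which takes the list ($E$-entries, $A$-entries) to the string.

\begin{theorem}\label{hom}
For every homomorphism $A\to E$, the maps $\iota$ and $\phi$ are morphisms of mixed complexes with $\phi\iota=1$, and they are homotopy equivalences. Hence $\HC_*(E;W)\cong\HC_*(\mathbb Y;W)$ for every $W$.
\end{theorem}

\begin{proof}
Clearly $\iota$ is a morphism. By Lemma \ref{pert}, it is an equivalence once the rows $(Y_{\bullet,q},\rb)$ with $q>0$ are shown to be contractible. For a string $y$ in such a row, let $m$ be the first index with $\alpha_m$ nonempty, and put
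\[
h(y)=(-1)^m(e_0,\dots,e_m,1,\alpha_m,e_{m+1},\dots),
\]
where $1$ is an $E$-entry. For $i<m$, the term of $h\rb y$ containing $d_i$ cancels the term of $\rb hy$ containing $d_i$. For $i>m$, it cancels the term containing $d_{i+1}$. Also $d_my=0$, $d_{m+1}hy=0$ and $(-1)^md_mhy=y$. Thus $\rb h+h\rb=1$.

Each product of two cyclically adjacent entries of $y$ occurs once in $(\rb+(-1)^p\partial)y$. Consider the pair whose left member is in position $i+j$, where $e_i$ is the last $E$-entry and $j$ is the number of $A$-entries so far. If the pair belongs to $\partial$, it has sign $(-1)^{p+j}$ and changes $\epsilon$ by $(-1)^{p-i}$. If it belongs to $\rb$, it has sign $(-1)^i$ and changes $\epsilon$ by $(-1)^j$. Both give the Hochschild sign $(-1)^{i+j}$, so $\phi$ is a chain map. It preserves degenerate elements.

Finally, $\rB y$ is the sum over all gaps of $y$ of the string obtained by inserting $1\in E$ in the gap and rotating it to the front. The sign is that of the rotation of the $E$-entries times that of the rotation of the $A$-entries. Multiplying by $\epsilon$ before and after gives the sign of the rotation of the whole string. So $\phi\rB=\rB\phi$. Since $\phi\iota=1$, the map $\phi$ is also an equivalence.
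\end{proof}

For the rest of this section $E=A\#_RB$. Consider the words $\gamma\ge\omega$ with period $\sa_0\sbb_0w$, where $w$ is a shuffle of $\sbb_1\cdots\sbb_p$ and $\sa_1\cdots\sa_q$. Define $\kappa:X_{p,q}\to Y_{p,q}$ by
\[
\kappa(x)=\sum_\gamma\langle R_{\gamma,\omega}\,x\rangle_\gamma .
\]
Here $\langle\ \rangle_\gamma$ writes the entries in the order $\gamma$, with $e_0=a_0b_0$ and $e_i=b_i$ for $i\geq 1$.

\begin{lemma}\label{kappa}
The map $\kappa$ commutes with $d_i$ and $s_i$, and $\partial\kappa=\kappa\bar\rb$. It is a homotopy equivalence on each column. It induces isomorphisms of cyclic modules
\[
\Ho_q(A,E^{\ot_A(\bullet+1)})\cong\cH_q(E/A).
\]
\end{lemma}

\begin{proof}
The terms of $\kappa x$ not killed by $d_i$ are those with $\alpha_i$ empty. They correspond bijectively to the terms of $\kappa d_ix$, and corresponding terms agree by Proposition \ref{coh}. Similarly, the terms of $s_i\kappa x$ correspond to the positions of the new unit in the shuffles of $\kappa s_ix$.

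In $\partial\kappa x$, a product $b_i\cdot a_j$ with $i,j\ge1$ cancels the product coming from the transposed shuffle. Indeed, $b\cdot a=R(b\ot a)$ in $E$, and the two signs are opposite. The remaining products correspond bijectively to the terms of $(-1)^j\kappa\bar d_jx$, $0\le j\le q$, and again Proposition \ref{coh} applies.

The map $\pi$ kills every term of $\kappa x$ except the one with $\gamma=\omega$. So $\pi\kappa=1$, and $\kappa$ is an equivalence on columns by Lemma \ref{collapse}.

For $p\ge1$, the map $\pi t$ keeps only the term with $w=\sbb_1\cdots\sbb_{p-1}\sa_1\cdots\sa_q\sbb_p$. Rewriting its image in $A\ot B^{\ot(p+1)}$ moves $b_p$ across $a_0$. Hence $\pi t\kappa=t$. For $p=0$, the operator $t$ is the identity on $Y_0$. On $X_{0,\bullet}$ it is $\rT$, which is the identity on homology.
\end{proof}

A pair $(f,g)$ places each $\sbb_i$ in the slot $f(i)$ and each $\sa_j$ in the slot $g(j)$. If a list of $n$ symbols fills the slots $1,\dots,n$, we write $\sgn[\text{list}]$ for the sign of this bijection. Using morphisms $\omega\to\sigma$, define two maps from $\mathbb X_{p,q}$ to $\bar C(E)$:
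\begin{align*}
\nabla&=\sum_{f(0)=g(0)=0}\sgn[\sbb_1,\dots,\sbb_p,\sa_1,\dots,\sa_q]\,(f,g)_*,\\
\nabla'&=\sum_{1\le g(0)<f(0)\le p+q+2}\sgn[\sa_0,\sbb_0,\sbb_1,\dots,\sbb_p,\sa_1,\dots,\sa_q]\,(f,g)_* .
\end{align*}
The sums run over $f\in\Lambda(p,n)$ and $g\in\Lambda(q,n)$ for which the listed symbols fill the slots $1,\dots,n$. Here $n=p+q$ for $\nabla$, and $n=p+q+2$ for $\nabla'$. All these pairs are morphisms by Lemma \ref{mor}, so $R^{-1}$ is never needed. Both sums preserve degenerate elements.

\begin{theorem}\label{ez}
For every twisting map $R$,
\[
\nabla+u\nabla':(\mathbb X[[u]],\mathbf b+u\mathbf B)\longrightarrow(\bar C(A\#_RB)[[u]],\rb+u\rB)
\]
is a $k[u]$-linear homotopy equivalence.
\end{theorem}

\begin{proof}
Before normalization $\nabla=\phi\kappa$. By Theorem \ref{hom}, Lemma \ref{kappa} and Lemma \ref{pert}(i), $\nabla$ is a chain map and a homotopy equivalence. Also $\rB\nabla'=0$ and $\nabla'\mathbf B=0$, because each of their terms misses a nonzero slot. By Lemma \ref{pert}(ii), it remains to prove
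\begin{equation}\label{key}
\rb\nabla'=\nabla\rB+(-1)^p\nabla\bar\rB-\rB\nabla+\nabla'\mathbf b .
\end{equation}
By Proposition \ref{coh} we may compute with formal sums of pairs, modulo $(\tau,\tau)$.

Put $N=p+q+2$. The first three operators on the right are sums over the pairs with target degree $N-1$ described below. In each case the listed symbols fill the slots $1,\dots,N-1$.
\[
\begin{array}{c|c|c}
&\text{condition}&\text{sign}\\\hline
\nabla\rB&g(0)=0<f(0)<N&\sgn[\sbb_0,\sbb_1,\dots,\sbb_p,\sa_1,\dots,\sa_q]\\
(-1)^p\nabla\bar\rB&0<g(0)<f(0)=N&\sgn[\sa_0,\sbb_1,\dots,\sbb_p,\sa_1,\dots,\sa_q]\\
\rB\nabla&0<g(0)=f(0)<N&\sgn[\sa_0,\sbb_1,\dots,\sbb_p,\sa_1,\dots,\sa_q]
\end{array}
\]
In the second line we have translated by $(\tau,\tau)$. We also use the following rule. Deleting the $l$-th symbol of a list, which occupies the slot $r$, and renumbering the slots, multiplies the sign by $(-1)^{l+r}$.

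Apply $(-1)^rd_r$, $0\le r\le N$, to a term of $\nabla'$. There are three cases.

(a) \emph{$r=0$ or $r=N$.} One symbol enters the empty slot $0$. Suppose that it is neither $\sa_0$ nor $\sbb_0$. Moving it from slot $1$ to slot $-1$, and lowering the other symbols by one, gives another term of $\nabla'$. The sign changes by $(-1)^{N-1}$. So $d_0$ of the first term cancels $(-1)^Nd_N$ of the second.

Since $g(0)<f(0)$, the symbol $\sa_0$ can enter only for $r=0$, and $\sbb_0$ only for $r=N$. By the deletion rule, these terms give $\nabla\rB$ and $(-1)^p\nabla\bar\rB$.

(b) \emph{$0<r<N$, and the slots $r,r+1$ hold symbols of different kinds.} Exchanging the two symbols gives a cancelling term, unless they are $\sa_0$ and $\sbb_0$. In that case we delete $\sbb_0$, and the coefficient is $(-1)^r(-1)^{2+(r+1)}=-1$. These terms give $-\rB\nabla$.

(c) \emph{$0<r<N$, and the two symbols are of the same kind.} If they are $\sbb_i,\sbb_{i+1}$, we obtain a term of $\nabla'd_i$. Each term of $\nabla'd_i$ arises once, by splitting the slot. For $i<p$ we delete $\sbb_{i+1}$, and the coefficient is $(-1)^r(-1)^{(i+3)+(r+1)}=(-1)^i$. For $i=p$ we delete $\sbb_p$, and the coefficient is $(-1)^r(-1)^{(p+2)+r}=(-1)^p$. In the same way $\sa_j,\sa_{j+1}$ give $(-1)^{p+j}\nabla'\bar d_j$. These terms add up to $\nabla'\mathbf b$.

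This proves \eqref{key}.
\end{proof}

Let $\Delta\widehat X$ be the diagonal cyclic module of $\widehat X$.

\begin{coro}\label{cyl}
For every $R$, the map $\Psi=\rT^{-1}(\tau,1)_*:C(A\#_RB)\to\Delta\widehat X$ is a quasi-isomorphism of cyclic modules. It is an isomorphism if $R$ is bijective.
\end{coro}

\begin{proof}
The map $\Psi$ is cyclic by Proposition \ref{coh} and Lemma \ref{mor}. The morphism $(1,1):\omega\to\sigma$ gives a simplicial map $\Phi:\Delta X\to C(E)$, and $\nabla$ is $\Phi$ composed with the classical shuffle map. So $\Phi$ is a quasi-isomorphism, by Theorem \ref{ez} and the simplicial Eilenberg--Zilber theorem.

The composite $\Psi\Phi$ is the canonical map $\Delta X\to\Delta\widehat X$. It is a quasi-isomorphism because $X\to\widehat X$ is one on each row, by Proposition \ref{mixed}. Hence so is $\Psi$. If $R$ is bijective, so are all the operators $R_{\gamma',\gamma}$.
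\end{proof}

\section{Cyclic homology of an algebra extension}\label{s4}

In this section $W$ is one of the four standard modules. For $M=\mathbb Y$ or $\mathbb X$, we filter $M\boxtimes W$ in each degree by
\begin{equation}\label{filt}
F_s=\prod_{p-2l\le s}M_{p,q}\,u^l,\qquad s\in\Z .
\end{equation}
Negative values of $s$ are needed in the negative and periodic theories.

\begin{theorem}\label{main}
For every homomorphism $A\to E$ of algebras over a commutative ring, there is a natural spectral sequence
\[
\sE^2_{s,q}=\HC_s\big(\cH_q(E/A);W\big)\Longrightarrow\HC_{s+q}(E;W).
\]
For Hochschild and cyclic homology it lies in the first quadrant and converges strongly. For negative and periodic homology it converges conditionally. It then converges strongly if $\cH_q(E/A)=0$ for all large $q$, or if $k$ is a field and each $\sE^2_{s,q}$ is finite dimensional.
\end{theorem}

\begin{proof}
By Theorem \ref{hom}, the homology of $\mathbb Y\boxtimes W$ is $\HC_*(E;W)$. The operator $\partial$ preserves $p-2l$, while $\rb$ and $u\rB$ lower it by one. So $d^0=\pm\partial$. Homology commutes with products, and it commutes with normalization, which is a natural direct summand. Hence $(\sE^1_{\bullet,q},d^1)$ is the normalized mixed complex of $\cH_q(E/A)$ with coefficients in $W$. This gives $\sE^2$.

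In total degree $n$ we have $F_n=(\mathbb Y\boxtimes W)_n$. If only $l\le0$ occurs, then also $F_{-1}=0$, and the filtration is finite in each degree. In general it is exhaustive, Hausdorff and complete, so the spectral sequence converges conditionally.

It occupies the half-plane $q\ge0$, and each term receives only finitely many differentials. By Boardman's theorem \cite[Theorem 7.1]{Bo}, such a spectral sequence converges strongly provided that $\varprojlim^1_rZ^r_{s,q}=0$ for all $s,q$, where $Z^r$ denotes the cycles. Under either of our hypotheses, the groups $Z^r_{s,q}$ are eventually constant.
\end{proof}

\begin{theorem}\label{smash}
Let $E=A\#_RB$, with any $R$ and any $k$. The mixed complex $\mathbb X$ gives two spectral sequences
\begin{align*}
\sE^2_{s,q}&=\HC_s\big(\Ho_q(A,E^{\ot_A(\bullet+1)});W\big)\Longrightarrow\HC_{s+q}(E;W),\\
\widetilde\sE^2_{s,p}&=\HC_s\big(\Ho_p(B,E^{\ot_B(\bullet+1)});W\big)\Longrightarrow\HC_{s+p}(E;W),
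\end{align*}
with the same convergence properties. The first has the same second term as that of Theorem \ref{main}.
\end{theorem}

\begin{proof}
Use Theorem \ref{ez} and the filtration \eqref{filt}. The operator $u\bar\rB$ lowers $p-2l$ by two, so it does not contribute to $d^0$ or $d^1$. The preceding proof therefore applies, and Lemma \ref{kappa} compares the second terms.

For the second spectral sequence, filter by $q-2l$. Since $\rT$ is the identity on the homology of the rows, the barred operators extend to a cyclic structure there. Its Connes operator is induced by $\bar\rB$.
\end{proof}

For bijective $R$ these second terms are those of \cite[Theorems 4.7 and 4.12]{ZH}.

Over a field, the higher differentials can be read off from the standard complex. For a subalgebra $A\subset E$, let $G_p\subset\bar C(E)$ be spanned by the tensors $(e_0,\dots,e_n)$ in which at most $p$ of $e_1,\dots,e_n$ lie outside $A$. This is the filtration of Hochschild--Serre type. We have $\rb G_p\subset G_p$ and $\rB G_p\subset G_{p+1}$, so $F_s=\prod_lG_{s+2l}u^l$ filters $\bar C(E)\boxtimes W$.

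\begin{prop}\label{hs}
Let $k$ be a field and $A\subset E$ any subalgebra. Then $\phi$ induces an isomorphism of spectral sequences from $\sE^1$ on, and an isomorphism of the filtered abutments. If $E=A\#_RB$, the same holds for $\nabla+u\nabla'$.
\end{prop}

\begin{proof}
Both maps are filtered, and the filtrations are complete and exhaustive. So it suffices to obtain isomorphisms on $\sE^1$.

For $S\subset\{1,\dots,p\}$, let $Z_S\subset Y_p$ be spanned by the strings with $e_i\in A$ for all $i\in S$. Let $D_S=\bigcap_{i\in S}\operatorname{im}s_{i-1}\subset Z_S$. Apply the faces $d_{i-1}$, $i\in S$, in decreasing order. The resulting map $Z_S\to Y_{p-|S|}$ is bijective on $D_S$. It is a homotopy equivalence, being induced by copies of the bimodule equivalence $P\ot_AP\to P$. Hence $D_S\to Z_S$ is a quasi-isomorphism.

The subspaces $Z_{\{i\}}$ generate a distributive lattice, as one sees by choosing a complement of $A$ in $E$. So do the $D_{\{i\}}$, by the Dold--Kan decomposition. A Mayer--Vietoris induction shows that $\sum D_{\{i\}}\to\sum Z_{\{i\}}$ is a quasi-isomorphism. So is
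\[
Y_p\big/\textstyle\sum D_{\{i\}}\longrightarrow Y_p\big/\sum Z_{\{i\}}.
\]
The source is the $p$-th column of $\mathbb Y$. The target is obtained from $Y_p$ by replacing the last $p$ copies of $E$ with $E/A$. Normalizing its bar complexes gives $G_p/G_{p-1}$, up to the signs $\epsilon$. This proves the assertion for $\phi$.

The term $u\nabla'$ lowers the filtration, and $\nabla=\phi\kappa$. The last assertion follows from Lemma \ref{kappa}.
\end{proof}

\begin{coro}
Let $k$ be a field, let $A$ have projective dimension at most one as a bimodule, and let $E$ be flat over $A$ on one side. Put $\cH_q=\Ho_q(A,E^{\ot_A(\bullet+1)})$. In each of the four theories there is a long exact sequence
\[
\cdots\to\HC_{n-1}(\cH_1;W)\to\HC_n(E;W)\to\HC_n(\cH_0;W)\to\HC_{n-2}(\cH_1;W)\to\cdots .
\]
\end{coro}

\begin{proof}
By Lemma \ref{collapse}, the spectral sequence has only the rows $q=0,1$.
\end{proof}

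This applies, for instance, to $k[x]\subset E$ for any transcendental element $x$ of any domain $E$. Such an $E$ need not be projective over $k[x]$.

\section{Examples}\label{s5}

\noindent\textbf{5.1}\quad
The derived tensor powers in Theorem \ref{main} cannot be replaced by ordinary ones. Let $k$ be a field and consider $A=k[x]\to E=k$. Then $\Ho_q(A,E^{\ot_A(\bullet+1)})$ is the constant module $k$ for $q=0,1$, and is zero otherwise. A spectral sequence with these coefficients would give $\mathrm{HH}_1(k)\ne0$.

\medskip\noindent\textbf{5.2}\quad
Let $U$ and $V$ be $k$-modules, and let $r:U\ot V\to V\ot U$ be any linear map. Let $B$ and $A$ be the tensor algebras of $U$ and $V$. Crossing letters one at a time extends $r$ to a twisting map, and $E=A\#_RB$ is the quadratic algebra with relations $xy=r(x\ot y)$ for $x\in U$, $y\in V$.

The cyclic homology of $E$ is bigraded by the numbers $(m,n)$ of letters from $U$ and $V$. The parts with $m=0$ or $n=0$ are those of the tensor algebras. For $m,n\ge1$, put
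\[
M=U^{\ot m}\ot V^{\ot n}\subset X_{m-1,n-1},\qquad\lambda=(t,1)_*,\qquad\rho=(1,t^{-1})_* .
\]
Thus $\lambda$ carries one $U$-letter across all the $V$-letters, and $\rho$ carries one $V$-letter across all the $U$-letters. They commute, and $\lambda^m=\rho^n=\rT$. So $\widehat M=M[\rT^{-1}]$ is a module over the abelian group $\Gamma=\langle\lambda,\rho\mid\lambda\rho=\rho\lambda,\ \lambda^m=\rho^n\rangle$.

\begin{prop}
For every $k$, every $r$ and all $m,n\ge1$,
\[
\HC_i(E)^{(m,n)}\cong\Ho_i(\Gamma,\widehat M).
\]
Suppose that $k$ is a field of characteristic zero and that $U,V$ are finite dimensional. Then this group vanishes for $i\ge2$. For $i=0,1$ its dimension is that of $M/\big((1-\lambda)M+(1-\rho)M\big)$.
\end{prop}

\begin{proof}
The group $\Z^2$ acts freely on $\Lambda(m-1,p)\times\Lambda(n-1,q)$ by precomposition with translations. Each orbit contains exactly one pair with $f^{-1}[0,p]=[0,m-1]$ and $g^{-1}[1,q+1]=[1,n]$. For this pair $(f,g)^*\omega=\omega$, so $(f,g)_*$ only concatenates letters. It identifies $M$ with the summand of $X_{p,q}$ whose entries have the sizes of the fibres as their degrees, and it commutes with $\rT$. Hence
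\[
\Delta\widehat X^{(m,n)}\cong k[Z]\ot_{k\Gamma}\widehat M,\qquad
Z=\big(\Lambda(m-1,\bullet)\times\Lambda(n-1,\bullet)\big)/\langle(\tau,\tau)\rangle .
\]
Here $Z$ is a cyclic set with a free action of $\Gamma$.

The realization of $\Lambda(m-1,\bullet)$ is the convex set $\{x_0\le\dots\le x_{m-1}\le x_0+1\}$, the universal cover of the cyclic simplex (cf.\ \cite[\S7.1]{L}). So $Z$ has the homotopy type of a circle. For a vertex $v$, the edge $\rB v$ lifts to an edge joining a lift of $v$ to its translate by $(\tau,\tau)$. Thus $\rB:\Ho_0(Z)\to\Ho_1(Z)$ is bijective, and $\HC_*(k[Z])=k$, concentrated in degree zero. The cyclic complex of $k[Z]$ is therefore a free $k\Gamma$-resolution of $k$. Now apply Corollary \ref{cyl}.

For the last assertions, note that $\Gamma\cong\Z\times\Z/\gcd(m,n)$. Moreover, $\widehat M$ is finite dimensional and has the same coinvariants as $M$.
\end{proof}

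\noindent\textbf{5.3}\quad
We finish by showing that conditional convergence cannot be improved in general. Let $k$ be a field of characteristic zero. Let $H_m$ be the integral Heisenberg group of rank $2m+1$, with centre generated by $z_m$. Let $H$ be the restricted direct product of the $H_m$, $m\ge1$. Take $A=E=k[H]$ and $B=k$, so that $R$ is bijective. Then $\mathbb X=\bar C(A)$, and \eqref{filt} is the filtration by powers of $u$.

\begin{prop}
Both $\HC^-_{-1}(E)$ and $\mathrm{HP}_{-1}(E)$ contain a nonzero class lying in every step of the filtration. Hence neither the spectral sequence of Theorem \ref{main} nor the first one of Theorem \ref{smash} converges strongly in these two theories.
\end{prop}

\begin{proof}
Let $M_m$ be the direct summand of $\bar C(k[H_m])$ spanned by the tuples of group elements with product $z_m$. We use Burghelea's theorem \cite{Bu} (see also \cite{P}). For a central element $z$ of infinite order in a group $K$, it identifies the cyclic homology of the corresponding summand with $\Ho_*(K/\langle z\rangle;k)$. The periodicity operator $S$ is, up to sign, the cap product with the Euler class of the central extension.

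In our case the quotient is $\Z^{2m}$, and the Euler class is a symplectic form. So $S^m:\HC_{2m}(M_m)\to\HC_0(M_m)=kz_m$ is onto, while $\HC_{2m+2}(M_m)=0$. By the first fact there is an element $c_m=z_m+uc_{m,1}+\dots+u^mc_{m,m}$ of degree zero such that
\[
w_m=(\rb+u\rB)c_m\in u^{m+1}M_m .
\]
By the second, no cycle of degree zero in $M_m[[u]]$ has constant term $z_m$.

The sum $w=\sum_mw_m$ is a cycle of degree $-1$ in $\bar C(A)[[u]]$. It is homologous to $\sum_{m\ge j}w_m$ for every $j$, so its class lies in every step of the filtration.

Suppose that $w=(\rb+u\rB)c$ in the negative or the periodic complex; the two agree in degree zero. Let $\mathrm{pr}_m$ be induced by $H\to H_m$, followed by the projection onto $M_m$. Then $\mathrm{pr}_m(w)=w_m$. The constant term of $c$ is a finite linear combination of elements of $H$, so $\mathrm{pr}_m(c)$ has zero constant term for large $m$. Then $c_m-\mathrm{pr}_m(c)$ is a cycle with constant term $z_m$, a contradiction.

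Proposition \ref{hs} transfers the conclusion from $\mathbb X$ to $\mathbb Y$.
\end{proof}

\end{document}
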